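\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\H{{\mathbb H}}
\newcommand{\vep}{\varepsilon}
\newcommand{\env}{\Gamma u}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Differentiability of horizontal convex envelopes]{Continuous differentiability of horizontal convex envelopes in the Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in every Heisenberg group the horizontal convex envelope of a coercive $C^1$ function is of class $C^1$. If the function is locally $C^{1,\alpha}$ with $0<\alpha\le 1$, then the horizontal gradient of the envelope is locally $\alpha$-H\"older continuous in the gauge metric. No upper bound at infinity is imposed on the function or its derivatives. The main estimate is localized by contact vector fields built from the envelope itself. Our examples show that the iterated convexification of a polynomial may never terminate, that its envelope need not be Euclidean $C^{1,1}$, and that horizontal differentiability alone is not preserved.
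\end{abstract}

\subjclass[2020]{35R03, 35B65, 35D40, 26B25}
\keywords{Heisenberg group, h-convex envelope, regularity, semiconcavity}

\maketitle

\section{Introduction}

In $\R^N$, the convex envelope of a coercive $C^1$ function is again $C^1$. The purpose of this paper is to establish this property for the horizontal convex envelope in the Heisenberg groups $\H=\H^n$, $n\ge1$, and to show where the Euclidean picture breaks down.

\subsection{Background and motivation}

Let us begin with the Euclidean theory. Griewank and Rabier \cite{GR} proved that convexification preserves the classes $C^1$ and $C^{1,\alpha}_{loc}$, $0<\alpha\le1$, for coercive functions. Kirchheim and Kristensen \cite{KK} reduced the growth assumption to $u(p)\to\infty$ as $|p|\to\infty$. Related results in bounded domains are given in \cite{OS,DF}. The arguments in the whole space rest on Carath\'eodory's theorem, which expresses the envelope at a point through $N+1$ values of $u$.

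A function on $\H=\R^{2n}\times\R$ is horizontally convex (h-convex) if it is convex along horizontal lines \cite{DGN,LMS}. For a continuous function $u$ bounded below, Liu and Zhou \cite{LZ} introduced the h-convex envelope
\[
\env(p)=\sup\{v(p):\ v \text{ is h-convex and } v\le u \text{ in }\H\}
\]
and used it to study sub-elliptic equations. They showed that $\env=\lim_{k\to\infty}S^k[u]$ in $\H^1$. Here
\[
S[u](p)=\inf\Big\{\sum_{i=1}^3c_iu(p_i):\ c_i\ge0,\ \sum_ic_i=1,\ p_i\in\H_p,\ \sum_ic_ip_i=p\Big\},
\]
and $\H_p$ is the horizontal plane through $p$. Analogous constructions for horizontal quasiconvexity were developed in \cite{KLZ,KLZZ}. Two basic questions were left open in \cite[Section 1]{LZ}.
\begin{enumerate}
\item[(Q1)] Does $\env$ inherit continuous differentiability from $u$?
\item[(Q2)] Is $\env$ reached after finitely many applications of $S$?
\end{enumerate}
A study of (Q1) was announced there, but we know of no published answer to either question. The regularity known for $\env$ is that of a general h-convex function. It includes local Lipschitz continuity in the gauge metric \cite{BR,DGN,LMS} and $\partial_z\env\in L^2_{loc}$ \cite{GM}, where $z$ is the vertical coordinate.

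The closest result for an envelope without a Carath\'eodory formula is due to Ball, Kirchheim and Kristensen \cite{BKK}. They treat quasiconvex envelopes under upper and lower growth conditions, by combining one-sided differentiability with separate convexity. There are two obstacles to using this method here. First, a one-sided estimate follows by averaging left translates of $\env$ only if the derivatives of $u$ are controlled at infinity; see \cite{LMZ} for related uses of translations. Second, horizontal lines do not span all directions. For large $C$, the function
\begin{equation}\label{corner}
C|x|^2-\sqrt{|x|^4+16z^2},\qquad (x,z)\in\R^{2n}\times\R,
\end{equation}
is both h-convex and semiconcave, and it is not differentiable at the origin.

\subsection{Main results}

Unless stated otherwise, $|p|$, the balls $B_R$, the derivative $D$ and all regularity classes are the Euclidean ones. We write $d$ for the gauge metric and $\nabla_H$ for the horizontal gradient. Our growth assumption is
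\begin{equation}\label{growth}
\liminf_{|p|\to\infty}\frac{u(p)}{|p|}>0.
\end{equation}
It is weaker than the coercivity $u(p)/|p|\to\infty$ used in \cite{LZ}. The following theorem answers (Q1).

\begin{thm}[Regularity of the h-convex envelope]\label{thm main}
Let $n\ge1$ and let $u\in C^1(\H)$ satisfy \eqref{growth}. Then $\env\in C^1(\H)$. If in addition $u\in C^{1,\alpha}_{loc}(\H)$ with $0<\alpha\le1$, then for every $R>0$ there is $C>0$ such that
\begin{equation}\label{holder}
|\nabla_H\env(p)-\nabla_H\env(q)|\le C\,d(p,q)^\alpha\quad\text{for }p,q\in B_R.
\end{equation}
For $\alpha=1$, all second horizontal derivatives of $\env$ are thus locally bounded.
\end{thm}

The conclusion $\env\in C^1$ includes the vertical derivative, on which h-convexity imposes no pointwise bound. One cannot go beyond $\alpha=1$, as the envelope $(|p|^2-1)_+^2$ of $(|p|^2-1)^2$ shows \cite[Section 4.4]{LZ}.

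The first half of the proof is a local estimate. We call $u$ semiconcave with modulus $\omega$ in a convex set if
\begin{equation}\label{sc}
\lambda u(p+(1-\lambda)y)+(1-\lambda)u(p-\lambda y)-u(p)\le\lambda(1-\lambda)|y|\,\omega(|y|)
\end{equation}
whenever $0<\lambda<1$ and the three points lie in the set. A modulus is a continuous nondecreasing function on $[0,\infty)$ with $\omega(0)=0$.

\begin{thm}[Lipschitz and semiconcavity preserving]\label{thm sc}
Let $u:\H\to\R$ be locally Lipschitz and bounded below.
\begin{enumerate}
\item[(i)] The envelope $\env$ is locally Lipschitz.
\item[(ii)] Assume \eqref{growth}. For every $R_0>0$ there are $R,C>0$ with the following property. If $u$ is semiconcave in $B_{R+1}$ with modulus $\omega$, then $\env$ is semiconcave in $B_{R_0}$ with modulus $C(r+\omega(Cr))$.
\end{enumerate}
\end{thm}

Our last result gives a negative answer to (Q2). It also shows that the use of both Euclidean and horizontal regularity in Theorem \ref{thm main} cannot be avoided.

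\begin{thm}[Limits of the Euclidean analogy]\label{thm ex}
Each of the following occurs for some coercive function $u$ on $\H^1$.
\begin{enumerate}
\item[(i)] $u$ is a polynomial, $\env<u$ in $B_1$, and $\env$ is strictly convex on every horizontal segment in $B_1$. Moreover, for some $c>0$,
\[
S^k[u](p)-\env(p)\ge\frac ck(1-|p|^2)^4\quad\text{for all }p\in B_1\text{ and }k\ge1.
\]
\item[(ii)] $u$ is a polynomial and $\env\notin C^{1,\alpha}_{loc}$ for every $\alpha>1/2$.
\item[(iii)] $\nabla_Hu$ is locally $\frac12$-H\"older continuous with respect to $d$, and $\nabla_H\env$ does not exist at the origin.
\end{enumerate}
\end{thm}

Let us describe the proofs. By Theorem \ref{thm ex}(i), there may be no segment on which $\env$ is affine, so we work with the equation satisfied by $v=\env$ where $v<u$. We replace left translations by the contact vector field with Hamiltonian $\frac12(\ell-v)_+^2$, where $\ell$ is affine. This field vanishes outside the bounded set $\{v<\ell\}$. The key fact, Lemma \ref{lem key}, is that the linearized operator maps it into the span of the directions in which that operator diffuses. A field with this property is as good as a translation in a maximum principle argument.

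The use of $\ell-v$ as a cutoff goes back to Pogorelov \cite{P}. The auxiliary variables in Section \ref{sec:three} are modeled on Krylov's method of quasiderivatives \cite{Kr}. For contact Hamiltonians on $\H$ we refer to \cite{KR}.

The second half of the proof excludes corners such as \eqref{corner}. We show that, at a corner, suitable sublevel sets of $\env$ have very small symplectic area. The problem then becomes almost Euclidean, and we can raise $\env$ by an h-convex function. This contradicts its maximality.

Section \ref{sec:prep} fixes notation and lists the results we quote. In Section \ref{sec:lip} we approximate the envelope and prove Theorem \ref{thm sc}(i). Part (ii) is proved in Section \ref{sec:sc}, and Theorem \ref{thm main} in Section \ref{sec:c1}. Section \ref{sec:ex} contains the examples.

\section{Preparations}\label{sec:prep}

\subsection{Preliminaries on the Heisenberg group}

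Put $m=2n$. Let $J(x^1,x^2)=(-x^2,x^1)$ on $\R^m=\R^n\times\R^n$, and let $x\wedge x'=\la Jx,x'\ra$. The group law on $\H=\R^m\times\R$ is
\[
(x,z)\cdot(x',z')=\big(x+x',\,z+z'+\tfrac12x\wedge x'\big).
\]
The gauge is $|p|_G=(|x|^4+16z^2)^{1/4}$, and $d(p,q)=|p^{-1}\cdot q|_G$. For $e\in\R^m$ we abbreviate $p\cdot(e,0)$ to $p\cdot e$. The horizontal lines are the lines $t\mapsto p\cdot(te)$.

We identify vectors with directional derivatives and set
\[
X_e=(e,\tfrac12x\wedge e),\qquad Z=(0,1).
\]
The fields $X_1,\dots,X_m$ correspond to the standard basis, and $\nabla_H\phi=(X_1\phi,\dots,X_m\phi)$. We write $H\phi$ for the symmetrized horizontal Hessian $(\nabla_H^2\phi)^\star$. Direct calculation gives
\begin{equation}\label{basic}
\la H\phi\,e,e\ra=X_e^2\phi=D^2\phi(X_e,X_e),\qquad X_e\nabla_H\phi=H\phi\,e+\tfrac12\phi_zJe.
\end{equation}
For a vector $\sigma=(\sigma',\sigma_z)\in\R^m\times\R$, the contact form at $p=(x,z)$ is
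\[
\theta_p(\sigma)=\sigma_z-\tfrac12x\wedge\sigma'.
\]
Thus $\sigma=X_{\sigma'}+\theta_p(\sigma)Z$, and $\sigma$ is horizontal at $p$ exactly when $\theta_p(\sigma)=0$. The components of
\begin{equation}\label{right}
\tilde D\phi=(\nabla_H\phi-\phi_zJx,\ \phi_z)
\end{equation}
are the right invariant derivatives of $\phi$. They commute with $X_e$ and $Z$.

Left translations are affine and map horizontal lines to horizontal lines. For fixed $p$, the map $q\mapsto q\cdot p-p$ is linear and invertible, and $q^{-1}=-q$. In particular, $p$ is the Euclidean midpoint of $q\cdot p$ and $q^{-1}\cdot p$.

\subsection{Viscosity solutions}\label{sec:visc}

We follow the conventions of \cite{CIL}, except that our operators are increasing in the Hessian. We use Perron's method and two further facts.

First, let $A(p)$ be smooth and positive definite, and let $c\in\R$. A continuous function $s$ satisfies $\tr(AD^2s)\ge c$ in the viscosity sense if and only if it does so in the sense of distributions \cite{I}.

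Second, let $G(M,p)$ be smooth, uniformly elliptic and concave in $M$, with
\[
|G(M,p)-G(M,q)|\le C|p-q|(1+|M|).
\]
Then viscosity solutions of $G(D^2s,p)=0$ are locally $C^{2,\beta}$ for some $\beta>0$ \cite[Theorems 6.6 and 8.1]{CC}. They are therefore smooth by Schauder theory.

\subsection{Horizontal convexity and semiconcavity}

A continuous function on an open set is h-convex if it is convex on every horizontal segment in that set. This property is local and is preserved by maxima. For $\phi\in C^2$ it is equivalent to $H\phi\ge0$. A real-valued function on $\H$ that is convex on horizontal lines is automatically continuous \cite{BR}. Hence $\env$ is h-convex.

\begin{lem}[Touching from below]\label{lem touch}
Suppose that $\varphi\in C^2$, $H\varphi(p)>0$, and $\env-\varphi$ has a local minimum at $p$. Then $\env(p)=u(p)$.
\end{lem}

\begin{proof}
We may assume $\varphi(p)=\env(p)$. Suppose that $\env(p)<u(p)$. For small $\kappa,r>0$, the function $\varphi+\kappa(r^2/2-|\cdot-p|^2)$ is h-convex and less than $u$ in the ball of radius $r$ about $p$. It is less than $\env$ near the boundary of this ball and greater than $\env$ at $p$. Replacing $\env$ in the ball by the maximum of the two functions contradicts the definition of $\env$.
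\end{proof}

A $C^1$ function is semiconcave in each ball, with modulus $Cr^\alpha$ if it is $C^{1,\alpha}$ there. If $v$ is semiconcave with modulus $\omega$ in an open ball, its superdifferential $D^+v(p)$ is nonempty, compact and convex, and depends upper semicontinuously on $p$. Moreover,
\begin{equation}\label{super}
v(q)\le v(p)+\la P,q-p\ra+|q-p|\,\omega(|q-p|)\quad\text{for }P\in D^+v(p).
\end{equation}
If $D^+v(p)$ is a single point for every $p$, then $v\in C^1$. See \cite[Propositions 3.3.1 and 3.3.4]{CS}.

\section{Approximation and Lipschitz continuity}\label{sec:lip}

In this section and the next, $u$ is locally Lipschitz and bounded below, and $R\ge1$ is fixed. We use two small parameters $\tau\in(0,1/2)$ and $\vep$, with $\vep$ small depending on $\tau$. Constants $c,C>0$ depend on neither parameter. Constants $C_\tau$ may depend on $\tau$ but not on $\vep$.

\subsection{A regularized obstacle problem}

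Let $\varrho$ be a smooth probability density concentrated near $0$, and set
\begin{equation}\label{w}
w(p)=\int\varrho(q)\,\env(q\cdot p)\,dq+\tau'|x|^2-\tau/2.
\end{equation}
This function is smooth and $Hw\ge2\tau'I$. We choose $\varrho$ and $\tau'\in(0,1)$ so that
\[
\env-\tau\le w\le\env\quad\text{in }B_{R+6}.
\]
We also choose a smooth function $u_\tau$ with $u\le u_\tau\le u+\tau$ and $|Du_\tau|\le C$ in $B_{R+6}$.

For symmetric $m\times m$ matrices $A$, let
\[
F(A)=-\vep\log\tr e^{-A/\vep}+\vep\tr A.
\]
The function $F$ is smooth and concave. If $\lambda_1(A)$ denotes the least eigenvalue, then
\begin{equation}\label{softmin}
\lambda_1(A)-\vep\log m\le F(A)-\vep\tr A\le\lambda_1(A),\qquad DF(A)=\frac{e^{-A/\vep}}{\tr e^{-A/\vep}}+\vep I.
\end{equation}
The equation
\begin{equation}\label{eq}
F(Hv)+\vep v_{zz}=0
\end{equation}
is left invariant, and it is uniformly elliptic on bounded sets.

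\begin{lem}[Approximation of the envelope]\label{lem approx}
For all small $\vep$ there is $v\in C^{1,1}(B_{R+3})$ such that:
\begin{enumerate}
\item[(a)] $w\le v\le\min\{u_\tau,\env+2\tau\}$;
\item[(b)] $v+|x|^2$ is h-convex;
\item[(c)] $v$ is smooth and solves \eqref{eq} in $O=\{p\in B_{R+3}: v<u_\tau\}$, and $Dv=Du_\tau$ in $B_{R+3}\setminus O$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\chi\in C_c^\infty(B_{R+4})$ with $0\le\chi\le1$ and $\chi=1$ in $B_{R+3}$. Put $b=\chi u_\tau+(1-\chi)w$. For small $\vep$, $w$ is a subsolution of \eqref{eq} in $B_{R+6}$. Let $v$ be the supremum of the continuous subsolutions $s$ in $B_{R+5}$ with $w\le s\le b$. Each such $s$ equals $w$ off the support of $\chi$, and we extend it by $w$ to $B_{R+6}$.

Since $F$ is an infimum of affine functions, the first fact in Section \ref{sec:visc} shows that averages of subsolutions are subsolutions. Hence, if $s_1,s_2$ are admissible and $q$ is small, the functions
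\[
\max\{w,\ s_1(q\,\cdot)-C_\tau|q|\},\qquad
\max\big\{w,\ \tfrac12s_1(q\,\cdot)+\tfrac12s_2(q^{-1}\cdot)-C_\tau|q|^2\big\}
\]
are admissible too. The first shows that $v$ is Lipschitz. The second shows that $D^2v\le C_\tau I$ in the sense of distributions. By Perron's method, $v$ is a subsolution, and it is a solution where $v<b$. It is smooth there by the second fact in Section \ref{sec:visc}.

By \eqref{softmin}, for every unit vector $e$ we have
\[
X_e^2v+\vep(\tr Hv+v_{zz})\ge0
\]
in the sense of distributions. The operator on the left is uniformly elliptic and has no first order terms. Together with $D^2v\le C_\tau I$, this gives $v\in C^{1,1}$ and $X_e^2v\ge-C_\tau\vep$. So $v+C_\tau\vep|x|^2$ is h-convex, and (b) follows for small $\vep$. Part (c) is now clear, because $b=u_\tau$ in $B_{R+3}$.

Finally, for small $\vep$ the h-convex function $v'=v+C_\tau\vep|x|^2-2\tau$ is at most $u$ in $B_{R+5}$. It is also less than $\env$ off the support of $\chi$. Thus $\max\{v',\env\}$, extended by $\env$, is an h-convex minorant of $u$. Hence $v'\le\env$, which gives (a).
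\end{proof}

\subsection{The linearized operator}

Fix $p\in O$ and put $a=DF(Hv(p))$. By \eqref{softmin}, $1\le\tr a\le2$, and
\[
a=\sum_{k=1}^me_k\otimes e_k,
\]
where the $e_k$ are orthogonal eigenvectors of $Hv(p)$. Define the constant vectors
\[
\sigma_0=\sqrt\vep Z,\qquad\sigma_k=X_{e_k}(p)\quad(1\le k\le m).
\]
The linearization of \eqref{eq} at $p$ is
\[
L\phi=\tr(aH\phi)+\vep\phi_{zz}=\sum_{k=0}^mD^2\phi(\sigma_k,\sigma_k).
\]
It acts on vector fields componentwise.

\begin{lem}[Linearized identities]\label{lem lin}
At $p\in O$,
\begin{gather}
L\tilde Dv=0,\qquad L\nabla_Hv=2Ja\nabla_Hv_z,\label{lin1}\\
|Hv\,a|+|Lv|\le C\vep(1+|D^2v|).\label{lin2}
\end{gather}
\end{lem}

\begin{proof}
Applying right invariant derivatives to \eqref{eq} gives $L\tilde Dv=0$, and in particular $Lv_z=0$. By \eqref{right},
\[
L\nabla_Hv=L(v_zJx)=2\sum_{k\ge1}(\sigma_kv_z)Je_k=2Ja\nabla_Hv_z.
\]
Let $\lambda_1=\lambda_1(Hv)$. From \eqref{softmin} and \eqref{eq} we get $|\lambda_1|\le C\vep(1+|D^2v|)$. The formula for $DF$ and the bound $te^{-t/\vep}\le\vep$ give $|(Hv-\lambda_1I)(a-\vep I)|\le C\vep$. These two estimates imply \eqref{lin2}.
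\end{proof}

\subsection{The gradient estimate}

The commutator term in \eqref{basic} controls $v_z$. The same term underlies the $L^2$ estimate in \cite{GM}.

\begin{prop}[Uniform gradient bound]\label{prop grad}
We have $|Dv|\le C$ in $B_{R+1}$.
\end{prop}

\begin{proof}
By (a), (b) and convexity on lines, $|\nabla_Hv|\le C$ in $\overline B_{R+2}$. Take $\eta\in C_c^\infty(B_{R+2})$ with $0\le\eta\le1$ and $\eta=1$ in $B_{R+1}$. For a constant $K$ chosen below, let $p$ maximize
\[
\Phi=\eta^2v_z^2+K|\nabla_Hv|^2
\]
over $\overline B_{R+2}$. It suffices to bound $\eta^2v_z^2$ at $p$. This is immediate if $\eta(p)=0$ or $p\notin O$, so we assume otherwise.

Put $G=\sum_k(\sigma_kv_z)^2$. Since $Lv_z=0$, Young's inequality gives
\[
L(\eta^2v_z^2)\ge\eta^2G-C_1v_z^2.
\]
The vectors $Hv\,e_k$ and $Je_k$ are orthogonal. Thus \eqref{basic} gives $|\sigma_k\nabla_Hv|^2\ge\frac14v_z^2|e_k|^2$ for $k\ge1$. Using \eqref{lin1}, we obtain
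\[
L|\nabla_Hv|^2\ge\tfrac12v_z^2-C\sqrt G.
\]
With $K=2C_1+2$, it follows that
\[
0\ge L\Phi\ge\eta^2G+v_z^2-CK\sqrt G\ge v_z^2-C^2K^2/\eta^2.
\]
This is the desired bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sc}(i)]
We have $|v-\env|\le2\tau$ and $|Dv|\le C$ in $B_{R+1}$. Let $\tau\to0$, and recall that $R$ is arbitrary.
\end{proof}

In view of \eqref{w}, we now also have $|Dw|\le C$ in $B_{R+1}$.

\section{Semiconcavity preserving property}\label{sec:sc}

\subsection{Contact vector fields}

For a function $f$, let
\[
\xi_f=fZ-X_{J\nabla_Hf}.
\]
Then $\theta(\xi_f)=f$ and $\xi_f'\wedge e=\la\nabla_Hf,e\ra$. Displacement along $\xi_f$ preserves horizontal vectors up to an explicit second order correction.

\begin{lem}[Transport of horizontal vectors]\label{lem contact}
Let $f$ be smooth near $p$ and let $\xi=\xi_f$. For a vector $\sigma$, put $\dot\sigma=D\xi(p)\sigma$ and $\zeta_\sigma=\frac12\xi'(p)\wedge\dot\sigma'$. If $s\in\R$ and $q\in p+s\xi(p)+\R Z$, then
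\[
\theta_q\big(\sigma+s\dot\sigma+s^2\zeta_\sigma Z\big)=(1+sf_z(p))\,\theta_p(\sigma).
\]
\end{lem}

\begin{proof}
Differentiating $\theta(\xi)=f$ in the direction $\sigma$ gives
\[
\theta_p(\dot\sigma)+\tfrac12\xi'\wedge\sigma'=\sigma f=\xi'\wedge\sigma'+f_z\theta_p(\sigma).
\]
Also, $\theta_q(Y)=\theta_p(Y)-\frac s2\xi'\wedge Y'$ for every vector $Y$. Expanding in $s$ yields the formula.
\end{proof}

We use the affine functions
\[
\ell_0=0,\qquad\ell_j=\frac{x_j-R}{2R}\quad(1\le j\le m),\qquad\ell_{m+1}=-1.
\]
They take values in $[-1,0]$ on $\overline B_R$. Set $h_j=\ell_j-v$. At $p\in O\cap B_R$ define
\[
E=\sum_{k=0}^m|D^2v\,\sigma_k|^2.
\]
Since $\sum_k\sigma_k\otimes\sigma_k\ge c\vep I$, we have $E\ge c\vep|D^2v|^2$. Hence
\begin{equation}\label{small}
\vep(1+|D^2v|)\le C\sqrt\vep\,(1+E).
\end{equation}

\begin{lem}[Action of the linearized operator]\label{lem key}
Let $f=\frac12\sum_j\mu_jh_j^2$ with $|\mu_j|\le1$, and let $\xi=\xi_f$. At each $p\in O\cap B_R$ there are numbers $\nu_0,\dots,\nu_m$ such that
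\begin{gather}
\sum_k\big(|\dot\sigma_k|^2+\zeta_{\sigma_k}^2+\nu_k^2\big)\le C(1+E),\label{key1}\\
\Big|L\xi+2\sum_k\nu_k\sigma_k\Big|\le C\sqrt\vep\,(1+E).\label{key2}
\end{gather}
\end{lem}

\begin{proof}
The field $\xi$ is a smooth function of $(p,v,Dv)$, and these arguments are bounded. This gives the bounds for $\dot\sigma_k$ and $\zeta_{\sigma_k}$.

By linearity it remains to treat $f=\frac12h^2$ with $h=h_j$. We write $\approx$ for equality up to an error bounded by $C\vep(1+|D^2v|)$. Apply $L$ to the identity $f=\xi_z-\frac12x\wedge\xi'$. Since $\xi'=-J\nabla_Hf$, we get
\[
Lf=\theta_p(L\xi)-\sum_{k\ge1}e_k\wedge\sigma_k\xi'=\theta_p(L\xi)+\tr(aHf).
\]
Thus $\theta_p(L\xi)=\vep f_{zz}\approx0$.

Next, by \eqref{basic} and Lemma \ref{lem lin},
\begin{align*}
L\nabla_Hf&=(Lh)\nabla_Hh+2\sum_{k\ge0}(\sigma_kh)\,\sigma_k\nabla_Hh+hL\nabla_Hh\\
&\approx2\big(-Hv+\tfrac12h_zJ\big)a\nabla_Hh+2hJa\nabla_Hh_z\\
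&\approx Ja\,(h_z\nabla_Hh+2h\nabla_Hh_z).
\end{align*}
Multiplying by $-J$ gives $L\xi'\approx\sum_{k\ge1}(h_z\sigma_kh+2h\sigma_kh_z)e_k$. Together with $\theta_p(L\xi)\approx0$, this shows that
\[
L\xi\approx\sum_{k\ge1}(h_z\,\sigma_kh+2h\,\sigma_kh_z)\,\sigma_k.
\]
Take $\nu_0=0$ and $\nu_k=-\frac12h_z\sigma_kh-h\sigma_kh_z$ for $k\ge1$. Then $\sum_k\nu_k^2\le C(1+E)$, and \eqref{key2} follows from \eqref{small}.
\end{proof}

By \eqref{lin1} and Proposition \ref{prop grad},
\[
L|\tilde Dv|^2=2\sum_k|\sigma_k\tilde Dv|^2\ge cE-C.
\]
Also $L|x|^2\ge2$. A suitable positive combination $\Theta$ of $|\tilde Dv|^2$ and $|x|^2$ is therefore continuous and satisfies
\begin{equation}\label{Theta}
0\le\Theta\le C\ \text{ in }\overline B_R,\qquad L\Theta\ge1+E\ \text{ in }O\cap B_R.
\end{equation}

\subsection{The three point estimate}\label{sec:three}

\begin{proof}[Proof of Theorem \ref{thm sc}(ii)]
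By \eqref{growth} we have $u\ge c|p|-C$. The right side is convex, so $\env\to\infty$ at infinity. After subtracting a constant, we may assume $\env\le-3$ in $B_{R_0}$. Choose $R>R_0+1$ with $\env\ge1$ on $\partial B_R$. By Lemma \ref{lem approx}(a), for all $j$,
\[
h_j\ge1\ \text{ in }B_{R_0},\qquad h_j<0\ \text{ on }\partial B_R.
\]

\emph{Step 1. The displacements.} For $\mu\in[-1,1]^{m+2}$ define the continuous field
\[
\xi^\mu=\sum_j\mu_j(h_j)_+Y_j,\qquad Y_j=\tfrac12h_jZ-X_{J\nabla_Hh_j}.
\]
It is bounded by $C$ in $\overline B_R$ and vanishes on $\partial B_R$. Note that $h_jY_j$ is the field $\xi_f$ for $f=\frac12h_j^2$. We have
\[
Y_0-Y_{m+1}=\tfrac12Z,\qquad Y_j-Y_0=\tfrac12\ell_jZ-X_{J\nabla_H\ell_j}\quad(1\le j\le m).
\]
These vectors form a uniformly nondegenerate basis. Consequently there is $c_0>0$ such that
\begin{equation}\label{span}
\{\xi^\mu(p):\mu\in[-1,1]^{m+2}\}\supset\overline B_{c_0}\quad\text{for all }p\in B_{R_0}.
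\end{equation}

\emph{Step 2. The auxiliary function.} Fix $\lambda\in(0,1)$ and $\delta\in(0,\delta_0]$. All constants below are independent of $\lambda$, $\delta$ and $\omega$. Put
\[
c_1=\lambda,\quad c_2=1-\lambda,\quad s_1=(1-\lambda)\delta,\quad s_2=-\lambda\delta,\quad\kappa=\lambda(1-\lambda)\delta^2.
\]
Then $\sum_ic_is_i=0$ and $\sum_ic_is_i^2=\kappa$. For $p\in\overline B_R$, $\mu\in[-1,1]^{m+2}$ and $\zeta,\nu\in[-1,1]$, let
\[
q_i=p+s_i\xi^\mu(p)+s_i^2\zeta Z
\]
and
\[
\Psi(p,\mu,\zeta,\nu)=\sum_{i=1}^2c_i(1+s_i\nu)w(q_i)-v(p)+\kappa\big(K\Theta(p)-\Lambda(\zeta^2+\nu^2)\big).
\]
We choose $\delta_0\le1/2$ so small that $q_i$ always lies in $B_{R+1}$.

The sum in $\Psi$ has $\zeta$-derivative $\sum_ic_i(1+s_i\nu)s_i^2w_z(q_i)$. Its $\nu$-derivative is $\sum_ic_is_i(w(q_i)-w(p))$. Both are bounded by $C\kappa$. We can therefore fix $\Lambda$, independently of $K$, so that $|\zeta|,|\nu|<1$ at every maximum point of $\Psi$. Let $(p,\mu,\zeta,\nu)$ be such a point.

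\emph{Step 3. For suitable $K$ and small $\vep$, we have $p\notin O\cap B_R$.} Suppose that $p\in O\cap B_R$. Replace $\mu_j$ by $0$ whenever $h_j(p)\le0$. This does not change $\xi^\mu(p)$, so we still have a maximum point. Near $p$, the field $\xi=\xi^\mu$ now equals $\xi_f$ with $f=\frac12\sum_j\mu_jh_j^2$.

Write $\zeta_k=\zeta_{\sigma_k}$, and take $\nu_k$ from Lemma \ref{lem key}. Differentiate $\Psi$ twice in the direction $(\sigma_k,0,\zeta_k,\nu_k)$ and sum over $k$. With
\[
\sigma_{ik}=\sigma_k+s_i\dot\sigma_k+s_i^2\zeta_kZ,\qquad V_i=(1+s_i\nu)L\xi+2\sum_k\nu_k\sigma_{ik},
\]
we obtain
\begin{equation}\label{second}
\begin{aligned}
0\ge{}&\sum_{i,k}c_i(1+s_i\nu)D^2w(q_i)(\sigma_{ik},\sigma_{ik})+\sum_ic_is_i\la Dw(q_i),V_i\ra\\
&-Lv+\kappa\Big(KL\Theta-2\Lambda\sum_k(\zeta_k^2+\nu_k^2)\Big).
\end{aligned}
\end{equation}

By Lemma \ref{lem contact}, $\sigma_{ik}$ is horizontal at $q_i$ for $k\ge1$. The corresponding terms of the first sum are nonnegative, because $w$ is h-convex. The vector $\sigma_{i0}$ is within $C\sqrt\vep$ of a horizontal vector at $q_i$, and $|D^2w|\le C_\tau$. By \eqref{key1}, the first sum is therefore at least $-C_\tau\sqrt\vep(1+E)$.

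For the second sum, write
\[
V_i=\Big(L\xi+2\sum_k\nu_k\sigma_k\Big)+s_i\nu L\xi+2s_i\sum_k\nu_k(\dot\sigma_k+s_i\zeta_kZ).
\]
Lemma \ref{lem key} gives $|V_i|\le C(\sqrt\vep+|s_i|)(1+E)$. Since $|Dw|\le C$, the second sum is at least $-C(\sqrt\vep+\kappa)(1+E)$.

We estimate the remaining terms by \eqref{lin2}, \eqref{small}, \eqref{key1} and \eqref{Theta}. Then \eqref{second} yields
\[
0\ge\big(\kappa(K-C_2)-C_\tau\sqrt\vep\big)(1+E),
\]
where $C_2$ is independent of $K$. Fix $K=C_2+1$. We get a contradiction as soon as $\vep$ is small depending on $\tau$ and $\kappa$.

\emph{Step 4. Conclusion.} By the derivative bounds in Step 2,
\[
\max\Psi\le\sum_ic_iw(p+s_i\xi^\mu(p))-v(p)+C\kappa.
\]
If $p\in\partial B_R$, then $\xi^\mu(p)=0$. Since $w\le v$, the right side is at most $C\kappa$. If $p\notin O$, then $v(p)\ge u(p)$. Since $w\le u$, we can apply the semiconcavity of $u$. In both cases,
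\[
\max\Psi\le C\lambda(1-\lambda)\delta\big(\delta+\omega(C\delta)\big).
\]
Now evaluate $\Psi$ at $\zeta=\nu=0$, and use \eqref{span} and Lemma \ref{lem approx}(a). For all $p\in B_{R_0}$ and $|\xi|=c_0$, we obtain
\[
\sum_ic_i\env(p+s_i\xi)-\env(p)\le C\lambda(1-\lambda)\delta\big(\delta+\omega(C\delta)\big)+3\tau.
\]
Letting $\tau\to0$ proves \eqref{sc} for $\env$, with the stated modulus, when $|y|\le c_0\delta_0$. For larger $|y|$ it follows from part (i).
\end{proof}

\section{Continuous differentiability}\label{sec:c1}

\subsection{Exclusion of vertical corners}

From now on, $v$ denotes the envelope itself.

\begin{prop}[Absence of corners]\label{prop corner}
Let $u\in C^1(\H)$ be bounded below, and assume that $v=\env$ is locally semiconcave. Then $v\in C^1(\H)$.
\end{prop}

\begin{proof}
Suppose that $D^+v$ contains more than one element at some point. By a left translation, this point is the origin. Since $v$ is convex on horizontal lines, \eqref{super} shows that all elements of $D^+v(0)$ have the same $\R^m$ component. So $D^+v(0)=\{P'\}\times[\beta_1,\beta_2]$ with $\beta_1<\beta_2$.

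At least one $\beta_i$ differs from $u_z(0)$. Using the automorphism $(x^1,x^2,z)\mapsto(x^1,-x^2,-z)$ if necessary, we may assume that $\beta_2$ does. Subtract the same affine function from $u$ and $v$, and multiply both by a positive constant. These operations preserve h-convexity, semiconcavity and the conclusion of Lemma \ref{lem touch}. We arrive at
\[
v(0)=0,\qquad D^+v(0)=\{0\}\times[-1,0],\qquad u_z(0)\ne0.
\]
By \eqref{super} and convexity on the horizontal lines through $0$,
\begin{equation}\label{expand}
v(x,z)\le-z_++o(|x|+|z|)\ \text{ near }0,\qquad v(x,0)\ge0\ \text{ for all }x.
\end{equation}

\emph{Step 1. We have $v(x,0)>0$ for $x\ne0$.} Suppose that $v(x,0)=0$. Then $v(x/2,0)=0$ as well. Put $e=Jx$ and $p_s=(x/2,0)\cdot(se)$. The point $p_s$ is the midpoint of the horizontal segment with endpoints
\[
p_s\cdot(-x/2)=(se,\,s|x|^2/2),\qquad p_s\cdot(x/2)=(x+se,\,0).
\]
Semiconcavity gives $v(x+se,0)+v(x-se,0)\le o(s)$. By h-convexity and \eqref{expand},
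\[
0=2v(p_0)\le v(p_s)+v(p_{-s})\le-|s||x|^2/4+o(s).
\]
This is impossible for small $s\ne0$.

\emph{Step 2. Sublevel sets.} Fix $\gamma>0$. It will be smaller than a constant depending only on $m$, and the constants $C$ in the rest of this proof depend only on $m$. Set $W=v-\gamma^3z$. By the upper semicontinuity of $D^+v$, there is $r>0$ such that
\[
-2\le W_z\le0\quad\text{a.e. in }\{|x|<r,\ |z|<r\}.
\]
Thus $W$ is h-convex and nonincreasing in $z$ in this cylinder. For small $t>0$, \eqref{expand} gives
\begin{equation}\label{axis}
W(0,z)\le4\gamma^3t\ \text{ for }-3t\le z\le0,\qquad W(0,z)\le-z/2\ \text{ for }0\le z\le t.
\end{equation}
Also, $W(x,z)\ge v(x,0)\ge0$ in the cylinder when $z\le0$. Define
\[
\Sigma=\{x:\ |x|<r,\ W(x,-t)\le\gamma t,\ W(-x,-t)\le\gamma t\}.
\]
This set is a symmetric, star-shaped neighborhood of $0$. By Step 1 it shrinks to $\{0\}$ as $t\to0$. In particular, for small $t$ it is compact, and all points used below lie in the cylinder.

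We will use the following observation.
\begin{itemize}
\item[(H)] Suppose that $W(x_j,z_0)\le\gamma t$ and $|x_i\wedge x_j|\le A$ for $1\le i,j\le k$. Then $W(x,z)\le\gamma t$ for $x\in\conv\{x_1,\dots,x_k\}$ and $z\ge z_0+kA/2$.
\end{itemize}
Indeed, the height of a horizontal segment over $[x,x']$ varies by $|x\wedge x'|/2$. For two points, place the lower end of this segment at height $z_0$, and use monotonicity in $z$ and h-convexity. The general case follows by induction.

\emph{Step 3. We have $|x\wedge x'|\le512\gamma t$ for $x,x'\in\Sigma$.} Otherwise, since $\Sigma$ is symmetric and star-shaped, we can find $x,x'\in\Sigma$ with
\[
512\gamma t<A:=x\wedge x'\le t/4.
\]
By (H), the function $U=\gamma t-W$ is nonnegative on $\conv\{\pm x,\pm x'\}\times[-t/2,t]$. It is concave on horizontal lines. Hence $U(p\cdot e)\le2U(p)$ whenever $p\cdot(-e)$ lies in this set.

Starting at $0$, take the successive steps $e=x/4$, $x'/4$, $-x/4$, $-x'/4$. They end at $(0,A/16)$. The four reflected points are
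\[
(-x/4,0),\quad\big((x-x')/4,-A/32\big),\quad(x/2+x'/4,0),\quad(x'/2,A/16),
\]
and all of them lie in the set. Thus $U(0,A/16)\le16\gamma t$. On the other hand, \eqref{axis} gives $U(0,A/16)\ge A/32$. This contradicts the choice of $A$.

\emph{Step 4. A separating linear function.} By John's theorem there is an inner product norm $\|\cdot\|$ on $\R^m$ with
\[
\{\|x\|\le1\}\subset\conv\Sigma\subset\{\|x\|\le\sqrt m\}.
\]
Step 3 implies
\begin{equation}\label{wedge}
|x\wedge x'|\le C\gamma t\,\|x\|\,\|x'\|\quad\text{for all }x,x'\in\R^m.
\end{equation}
Let $\|x\|\le1$. By (H) and Carath\'eodory's theorem, $W(x,0)\le\gamma t$. Hence $W(x,-2t)\le5t$. Convexity on the horizontal lines through $(0,-2t)$, together with \eqref{axis}, now gives
\begin{equation}\label{inner}
W(y,-2t)\le\gamma t\quad\text{for }\|y\|\le\gamma/8.
\end{equation}

Put $M=4m(m+1)$ and
\[
N=\{x:\ \|x\|=M,\ W(x,-2t)\le\gamma t\}.
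\]
We claim that $\conv N$ contains no $y$ with $\|y\|\le\gamma/8$. Suppose that such a point is a convex combination $y=\sum_{j=1}^{m+1}c_jx_j$ of points of $N$. We may assume $c_1\ge1/(m+1)$. With $s=1/(2m+2)$ we have
\[
-sx_1=\frac s{c_1}\Big(-y+\sum_{j\ge2}c_jx_j\Big),\qquad\frac s{c_1}\le\frac12.
\]
So both $sx_1$ and $-sx_1$ belong to $\conv\{0,-y,x_1,\dots,x_{m+1}\}$. By \eqref{inner}, \eqref{wedge} and (H), for small $\gamma$ we get $W(\pm sx_1,-t)\le\gamma t$. Thus $sx_1\in\Sigma$, although $\|sx_1\|=2m>\sqrt m$. This proves the claim.

By separation, there is a linear function $l$ with $|l(x)|\le\|x\|$ and $l\le-\gamma/8$ on $N$. If $N$ is empty, we take $l=0$.

\emph{Step 5. A test function.} On $Q=\{\|x\|\le M,\ -3t\le z\le-2t\}$ consider
\[
\varphi(x,z)=\frac{\gamma t}{4M}\Big(l(x)+\frac{\gamma\|x\|^2}{16M^2}\Big)-\frac{4\gamma}t\Big(z+\frac{5t}2\Big)^2.
\]
By \eqref{wedge}, for small $\gamma$ and $e\ne0$,
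\[
X_e^2\varphi=\frac{\gamma^2t}{32M^3}\|e\|^2-\frac{2\gamma}t(x\wedge e)^2\ge t\|e\|^2\Big(\frac{\gamma^2}{32M^3}-C\gamma^3\Big)>0.
\]

We compare $W$ and $\varphi$ on $\partial Q$. In $Q$ we have $W\ge0$, and the first term of $\varphi$ is at most $\gamma t/2$.
\begin{itemize}
\item On the top and bottom of $Q$, we get $W-\varphi\ge\gamma t/2$.
\item At lateral points with $x\notin N$, we have $W(x,z)\ge W(x,-2t)>\gamma t$. So again $W-\varphi\ge\gamma t/2$.
\item At lateral points with $x\in N$, we have $W-\varphi\ge\gamma^2t/(64M)$.
\end{itemize}
At the center of $Q$, however, \eqref{axis} gives $W-\varphi\le4\gamma^3t$. For small $\gamma$, the minimum of $W-\varphi$ is therefore attained at an interior point $p_t$.

By Lemma \ref{lem touch}, $v(p_t)=u(p_t)$. Since $v\le u$, the function $u-\gamma^3z-\varphi$ also has a local minimum at $p_t$. Hence
\[
|u_z(p_t)|\le\gamma^3+|\varphi_z(p_t)|\le5\gamma.
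\]
As $t\to0$ we have $p_t\to0$, so $|u_z(0)|\le5\gamma$. Since $\gamma$ can be arbitrarily small, this contradicts $u_z(0)\ne0$.
\end{proof}

\subsection{The horizontal gradient}

\begin{proof}[Proof of Theorem \ref{thm main}]
By Theorem \ref{thm sc}, $v=\env$ is locally semiconcave. Proposition \ref{prop corner} then gives $v\in C^1$.

If $u\in C^{1,\alpha}_{loc}$, the local modulus of semiconcavity of $v$ is $Cr^\alpha$. Let $p,q\in B_R$ with $r=d(p,q)\le1$. Write $q=p\cdot(y,z)$, so that $|y|\le r$ and $|z|\le r^2$. For $|e|=r$, the points $q\cdot e$ and $p\cdot(y+e)$ differ by a vertical vector of length at most $2r^2$. By \eqref{super} and Lipschitz continuity,
\[
v(q\cdot e)\le v(p)+\la\nabla_Hv(p),y+e\ra+Cr^{1+\alpha}.
\]
By h-convexity and Lipschitz continuity,
\[
v(q\cdot e)\ge v(q)+\la\nabla_Hv(q),e\ra\ge v(p)+\la\nabla_Hv(p),y\ra+\la\nabla_Hv(q),e\ra-Cr^2.
\]
Subtracting and maximizing over $e$ gives \eqref{holder}. For $r>1$, \eqref{holder} follows from the local boundedness of $\nabla_Hv$.
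\end{proof}

\begin{rmk}
Condition \eqref{growth} was used only to ensure that $u$ is bounded below and that $\env\to\infty$ at infinity. Some growth is necessary, since the envelope of $(x_1^2+e^{-x_2^2})^{1/2}$ is $|x_1|$. We do not know whether $u\to\infty$ suffices, as it does in \cite{KK}. We also do not determine the optimal modulus of continuity of $\partial_z\env$.
\end{rmk}

\section{Examples of h-convex envelopes}\label{sec:ex}

The three examples below prove Theorem \ref{thm ex}. We work in $\H^1$ and now write $p=(x,y,z)$. The horizontal fields are $X=\partial_x-\frac y2\partial_z$ and $Y=\partial_y+\frac x2\partial_z$.

\begin{example}[Failure of finite convexification]
Let
\[
v_0=\tfrac18(x^2+y^2)^2-z^2,\qquad u=v_0+(1-|p|^2)^2.
\]
The polynomial $u$ is coercive. For $e\in\R^2$ put $s=\la(x,y),e\ra$. Expanding, we find
\begin{equation}\label{quartic}
v_0(p\cdot e)-v_0(p)-\la\nabla_Hv_0(p),e\ra=\tfrac34s^2+\tfrac12s|e|^2+\tfrac18|e|^4\ge\tfrac1{24}|e|^4.
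\end{equation}
So $v_0$ is strictly convex on every horizontal line, and $\env\ge v_0$.

At each point we can choose $e\ne0$ with $s=0$, and then $X_e^2v_0=0$. Thus, for any $\gamma>0$, the function $\env+\gamma(x^2+y^2)-v_0$ has no local maximum. Since $\env\le u=v_0$ on $\partial B_1$, letting $\gamma\to0$ gives $\env=v_0$ in $B_1$.

Now let $\phi=(1-|p|^2)_+^2$ and $g=v_0+\gamma\phi$ with $0<\gamma\le1$, so that $g\le u$. The function $\phi$ is $C^{1,1}$ with compact support. By \eqref{quartic}, there is $C\ge1$ such that
\[
g(p\cdot e)-g(p)-\la\nabla_Hg(p),e\ra\ge\tfrac1{24}|e|^4-C\gamma|e|^2\ge-6C^2\gamma^2
\]
for all $p$ and $e$. Hence $S[g]\ge g-6C^2\gamma^2$. By induction, $S^k[u]\ge g-6C^2k\gamma^2$. For $p\in B_1$, the choice $\gamma=\phi(p)/(12C^2k)$ gives
\[
S^k[u](p)-\env(p)\ge\frac{\phi(p)^2}{24C^2k}.
\]
\end{example}

\begin{example}[Failure of Euclidean $C^{1,1}$ regularity]
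For large $K$, consider the coercive polynomial
\[
u=K(x^6+y^2)+x^2z+z^2.
\]
We first show that $\env(0)=0$. Give $x,y,z$ the weights $1,3,4$. Then $X$ lowers the degree by $1$, and $Y$ lowers it by $3$. Set
\[
\rho=\big(x^{24}+y^8+(z+xy/2)^6\big)^{1/24},\qquad\phi=x^2\rho^4-\gamma\rho^6.
\]
Both $y$ and $z+xy/2$ are constant along $X$. On each integral line of $X$, the function $\rho^4$ is therefore even and convex in $x$. Hence $X^2(x^2\rho^4)\ge2\rho^4$ away from $0$.

By homogeneity, for small $\gamma>0$ we have, away from $0$,
\[
X^2\phi\ge\rho^4,\qquad|(XY+YX)\phi|\le C\rho^2,\qquad|Y^2\phi|\le C.
\]
Moreover, $\nabla_H\phi$ is continuous at $0$. So $\phi+Ay^2$ is h-convex for large $A$. Since $|z|\le C\rho^4$, Young's inequality gives
\[
\phi+Ay^2-x^2z\le Cx^2\rho^4-\gamma\rho^6+Ay^2\le K(x^6+y^2)
\]
for large $K$. Thus $\phi+Ay^2\le u$, and $\env(0)=0$.

The lines $t\mapsto(t,0,z)$ are horizontal, and $u$ is even in $t$ on them. For $s>0$ we obtain
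\[
\env(0,0,-s)\le\min_t(Kt^6-st^2)+s^2=-cs^{3/2}+s^2,\qquad\env(0,0,s)\le s^2.
\]
The vertical second difference of $\env$ at $0$ is thus at most $-cs^{3/2}+2s^2$. This rules out $C^{1,\alpha}$ regularity for every $\alpha>1/2$.
\end{example}

\begin{example}[Loss of horizontal differentiability]
Let $q_\pm=(\pm1,0,0)$ and $N_\pm=d(q_\pm,\cdot)$, and set
\[
u=15(N_+N_-)^{3/2}(1+|p|^2).
\]
This function is coercive and smooth away from $q_\pm$. By the homogeneity of the gauge, $\nabla_Hu$ is locally $\frac12$-H\"older continuous with respect to $d$. The segment $[q_-,q_+]$ is horizontal and $u(q_\pm)=0$, so $\env(0)=0$. We will construct an h-convex minorant of $u$ with a corner at $0$.

Put $t=1-x^2$ and $\psi=2xz-y$. A direct calculation gives
\[
H\big(t^{-1/2}\psi\big)=\begin{pmatrix}3t^{-5/2}\psi&0\\0&0\end{pmatrix}\quad\text{for }|x|<1.
\]
So $t^{-1/2}|\psi|$ is h-convex in the set where $|x|<1$ and $\psi\ne0$.

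The gauge is h-convex \cite{DGN}. Hence $g=N_++N_--2$ is h-convex. It is nonnegative and vanishes exactly on $[q_-,q_+]$. Let $\Sigma=\{g<t\}$. On $\overline\Sigma\cap\{x\ge0\}$ we have $N_+\le t+1-x\le2t$. It follows that $|y|\le2t$ and $|z-y/2|\le t^2$, and so
\[
|\psi|=|2x(z-y/2)-(1-x)y|\le4t^2.
\]
The same bound holds for $x\le0$, by using $N_-$. Define
\[
V=\begin{cases}\max\{t^{-1/2}|\psi|,\ 5g^{3/2}\}&\text{in }\Sigma,\\ 5g^{3/2}&\text{outside }\Sigma.\end{cases}
\]
Near each point of $\partial\Sigma\setminus\{q_\pm\}$ we have $V=5g^{3/2}$, and $V\to0$ at $q_\pm$. On every horizontal line, $V$ is therefore continuous, nonnegative, and locally convex where it is positive. Any such function of one variable is convex. Thus $V$ is h-convex.

Both $g$ and $t$ are at most $2\min\{N_+,N_-\}$, and $\max\{N_+,N_-\}\ge1$. Therefore
\[
V\le15\min\{N_+,N_-\}^{3/2}\le u.
\]
For small $|y|$ we conclude that $\env(0,y,0)\ge V(0,y,0)\ge|y|$. Since $\env(0)=0$, the derivative $Y\env(0)$ does not exist.
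\end{example}

\end{document}
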